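\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\bfe}{{\mathbf{e}}}
\newcommand{\bfp}{{\mathbf{p}}}
\newcommand{\bfq}{{\mathbf{q}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Assumptions}[equation]{Assumptions}

\title[Sums of Kloosterman Sums for $\GL_n$]
{On the Cancellation in Sums of Long Element Kloosterman Sums for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
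In this paper we prove that, for every $n\ge 4$, the long element Kloosterman sums for $\GL_n(\bbZ)$ cancel when they are summed over their moduli. The cutoffs are sharp, and arbitrary bounded weights on pairs of consecutive moduli are allowed. For moduli up to $X$ we determine the exact exponent in this generality: it is $\frac12\lfloor 2n/3\rfloor$, against $\frac12(n-1)$ for the sum of absolute values. For moduli between $X$ and $2X$ the exact exponent is $1$, whatever the rank. The proof expresses the Kloosterman sum, for all moduli, through a product of Fourier transforms on finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

Cancellation in sums of Kloosterman sums has been a guiding question in the analytic theory of automorphic forms since the work of Linnik and Selberg (\cite{Linnik}, \cite{Sel}, \cite{Kuz}, \cite{BFG}, \cite{But1}). Here we take up this question for the long Weyl element of $\GL_n$. We combine a description of the big Bruhat cell of $\GL_n(\bbZ)$ in terms of finite abelian groups with the Plancherel theorem for those groups. No spectral theory is used.

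\medskip

Write $e(x)=e^{2\pi i x}$, and let
$$
K(a,b;c)=\sum_{x\in(\bbZ/c\bbZ)^\times}e\Big(\frac{ax+b\bar x}{c}\Big)
$$
be the classical Kloosterman sum. Let $U\subset\GL_n$ be the group of unipotent upper triangular matrices, and let $\bfe_1,\dots,\bfe_n$ be the standard basis of $\bbZ^n$. For a vector $c=(c_1,\dots,c_{n-1})$ of positive integers we always put $c_0=c_n=1$, and we define an antidiagonal matrix $t(c)$ by
$$
t(c)\,\bfe_i=\frac{c_i}{c_{i-1}}\,\bfe_{n+1-i},\qquad 1\le i\le n.
$$
For $m,m'\in\bbZ^{n-1}$, the long element Kloosterman sum (\cite{BFG}, \cite{Fri}, \cite{Ste}) is
\begin{equation}\label{def-S}
S(m,m';c)=\sum_{\gamma=u\,t(c)\,u'} e\Big(\sum_{i=1}^{n-1}\big(m_i\,u_{n-i,n-i+1}+m'_i\,u'_{i,i+1}\big)\Big),
\end{equation}
where $\gamma$ runs over
$$
U(\bbZ)\backslash\big(\GL_n(\bbZ)\cap U(\bbQ)t(c)U(\bbQ)\big)/U(\bbZ).
$$
The usual definitions for $\SL_n(\bbZ)$ differ from this one only in the signs and the numbering of the frequencies.

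For $n=2$ and fixed $ab\ne0$, Linnik and Selberg conjectured that $\sum_{c\le X}K(a,b;c)/c\ll X^\varepsilon$. Weil's bound gives $X^{1/2+\varepsilon}$. Kuznetsov \cite{Kuz} obtained $X^{1/6+\varepsilon}$, and thereby showed that the terms do cancel. Bump, Friedberg and Goldfeld \cite{BFG} raised the question in higher rank, where one wants to bound sums such as
\begin{equation}\label{linnik}
\sum_{c_1,\dots,c_{n-1}\le X}\frac{S(m,m';c)}{c_1\cdots c_{n-1}}.
\end{equation}
The count of double cosets by D\k{a}browski and Reeder \cite{DR} bounds \eqref{linnik} by $X^{n-1+\varepsilon}$. Power savings for the individual terms, for general $n$, are due to Blomer and Man \cite{BM}, Miao \cite{Miao}, and Linn \cite{Linn}. No estimate of individual terms can give an exponent below $(n-1)/2$; see \eqref{absolute}. For $n=3$, Buttcane (\cite{But1}, \cite{But2}) passed this barrier for smoothly weighted sums by means of the Kuznetsov formula on $\GL_3$. For $n\ge4$ we know of no result in the literature that passes it.

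\medskip

We study \eqref{linnik} with a weight $\alpha(c)$ inserted, under the following hypotheses.

\begin{Assumptions}\label{assumptions} \

\begin{itemize}
\item[(i)] The integer $M=\prod_{i=1}^{n-1}|m_im'_i|$ is not zero.
\item[(ii)] The weight has the form $\alpha(c)=\prod_{i=1}^{n}\alpha_i(c_{i-1},c_i)$, where the $\alpha_i$ are complex valued functions of two positive integers.
\item[(iii)] $|\alpha_i|\le 1$ for all $i$.
\end{itemize}
\end{Assumptions}

\noindent No regularity is asked of the $\alpha_i$. Besides $\alpha=1$, one may take $\mu(c_1)\cdots\mu(c_{n-1})$, restrict each $c_i$ to an arbitrary set, or prescribe the order or the greatest common divisor of consecutive moduli.

\begin{Thm}\label{main}
Let $n\ge3$ and $X\ge2$ be integers, and let $m$, $m'$, $\alpha$ satisfy Assumptions \ref{assumptions}.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$,
$$
\sum_{c_1,\dots,c_{n-1}\le X}\alpha(c)\,\frac{S(m,m';c)}{c_1\cdots c_{n-1}}\ \ll_{n,M,\varepsilon}\ X^{\frac12\lfloor 2n/3\rfloor+\varepsilon}.
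$$
\item[(ii)] For moduli of the same size,
$$
\Bigg|\sum_{X\le c_1,\dots,c_{n-1}<2X}\alpha(c)\,\frac{S(m,m';c)}{c_1\cdots c_{n-1}}\Bigg|\ \le\ 2^{n-2}M^{n/2}\,X.
$$
\item[(iii)] Both exponents are best possible. Given $m$, $m'$ and a large $X$, there is a weight $\alpha$ for which the sum in {\rm(i)} is $\gg_n X^{\frac12\lfloor 2n/3\rfloor}(\log X)^{-3n}$, and there is one for which the sum in {\rm(ii)} is $\gg_n X(\log X)^{-3n}$.
\end{itemize}
\end{Thm}

Parts (i) and (ii) are established in Section \ref{sec-proof}, apart from two estimates on finite abelian groups which occupy Section \ref{sec-finite}. The weights of part (iii) are constructed in Section \ref{sec-examples}.

Since $\lfloor 2n/3\rfloor<n-1$ exactly when $n\ge4$, part (i) proves cancellation in \eqref{linnik} for all these $n$. In terms of $C=c_1\cdots c_{n-1}$, the bound in (ii) is $O(C^{1/(n-1)})$, while the absolute values sum to at least $C^{1/2-\varepsilon}$. In this range the exponent therefore tends to $0$, the value predicted by analogy with Linnik and Selberg, as $n\to\infty$. We do not prove the bound $X^\varepsilon$ for any fixed $n$, and part (iii) shows that it is out of reach of any method that applies to all our weights.

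\medskip

For $n=2$ it is not known whether $K(1,1;p)/\sqrt p$ has mean zero over the primes. In higher rank, much thinner sets of moduli already produce cancellation.

\begin{Cor}\label{thin}
Let $n\ge4$, $M\neq0$, and $\theta>\frac12+\frac1{2n-4}$. Let $A_1,\dots,A_{n-1}$ be any sets of integers in $[X,2X)$, each with at least $X^\theta$ elements. Then
$$
\frac1{|A_1|\cdots|A_{n-1}|}\sum_{c_i\in A_i}\frac{S(m,m';c)}{\sqrt{c_1\cdots c_{n-1}}}\ \ll_{n,M}\ X^{-\rho},
$$
where $\rho=(n-2)\theta-\frac{n-1}2>0$.
\end{Cor}
\begin{proof} Take $\alpha=1$ in Corollary \ref{thin-weighted}.
\end{proof}

Section \ref{sec-further} contains that corollary, and extends Theorem \ref{main} (ii) to moduli whose sizes first increase and then decrease (see Theorem \ref{unimodal}).

\medskip

We add a word on the method and its antecedents. If consecutive moduli are coprime, $S(m,m';c)$ is a product of classical Kloosterman sums. This is in \cite{BFG} for $n=3$ (compare the multiplicativity in \cite{Ste}), and we rederive it in Lemma \ref{coprime}. On such moduli our argument amounts to iterating the P\'olya--Vinogradov bound for bilinear forms in Kloosterman sums (see the introduction of \cite{KMS}). The other moduli form a positive proportion and cannot be discarded. The new ingredient is Proposition \ref{product}, an exact formula in which they obey the same bound with no loss. Other explicit formulas for \eqref{def-S} are given in \cite{BM}, where nested classical sums appear, and in \cite{Linn} and \cite{Bha}. Our chains of abelian groups are an arithmetic analogue of the quiver description of Laumon spaces (\cite{FR}, \cite{Nak}). Successive Fourier transforms, one for each minor, also occur in Jacquet's inversion formula for local Kloosterman integrals \cite{Jac}.

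\section{Proof of Theorem \ref{main}}\label{sec-proof}

A \emph{link} is a triple $(W,f,h)$, where $W$ is a finitely generated abelian group of rank one and $f,h\in W$ are elements of infinite order such that $f=th$ in $W\otimes\bbQ$ for some $t>0$. Isomorphisms of links must respect $f$ and $h$. The \emph{type} of the link is the pair $(|W/\bbZ h|,\,|W/\bbZ f|)$. For $x\in W$ of infinite order, $|W/\bbZ x|$ is $|W_{\rm tors}|$ times the index of $\bbZ x$ in $W/W_{\rm tors}$. Therefore
\begin{equation}\label{ratio}
t=c/a\quad\text{for a link of type }(a,c).
\end{equation}
There is exactly one link of type $(1,c)$, namely $(\bbZ,c,1)$, and exactly one of type $(c,1)$. Neither has a non-trivial automorphism.

Let $V$ be a finite abelian group of order $c$, and let $\widehat V=\Hom(V,\bbQ/\bbZ)$. Set
$$
\calP(V)=\big\{(a,y,\chi)\in\bbZ_{>0}\times V\times\widehat V\ :\ \chi(y)=a/c+\bbZ\big\}.
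$$
An automorphism $\sigma$ of $V$ acts on this set by $(a,y,\chi)\mapsto(a,\sigma y,\chi\circ\sigma^{-1})$. To $\bfp=(a,y,\chi)\in\calP(V)$ we attach the link $W^-(V,\bfp)$ given by
\begin{equation}\label{model}
\begin{gathered}
W=\{(v,r)\in V\times\bbQ\ :\ \chi(v)=r+\bbZ\},\\
f=(0,1),\qquad h=(y,a/c).
\end{gathered}
\end{equation}
The first projection identifies $W/\bbZ f$ with $V$, and the type is $(a,c)$ by \eqref{ratio}. Exchanging $f$ and $h$ gives a link $W^+(V,\bfp)$ of type $(c,a)$, in which $W/\bbZ h=V$.

\begin{Lem}\label{links}
Let $(W,f,h)$ be a link, and let $\pi:W\to V$ be a surjection with kernel $\bbZ f$. There are a unique $\bfp=(a,y,\chi)\in\calP(V)$ and a unique isomorphism of links $W\simeq W^-(V,\bfp)$ compatible with the maps to $V$. Here $y=\pi(h)$, and $\chi$ is induced by the homomorphism $\lambda:W\to\bbQ$ with $\lambda(f)=1$. The same holds for $W^+$ with $f$ and $h$ exchanged.
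\end{Lem}
\begin{proof}
Since $\lambda(f)=1$, the map $\lambda$ modulo $\bbZ$ descends to an element $\chi\in\widehat V$. The map $(\pi,\lambda):W\to V\times\bbQ$ is injective, because $\lambda$ is injective on $\bbZ f$. Its image lies in the group \eqref{model}, contains $(0,1)$, and maps onto $V$; so it is that group. By \eqref{ratio}, $h$ goes to $(\pi(h),a/c)$ with $a=|W/\bbZ h|$. Any isomorphism as in the statement has first coordinate $\pi$, and its second coordinate takes the value $1$ at $f$. Hence it equals $(\pi,\lambda)$, and this determines $\bfp$.
\end{proof}

A \emph{chain} for $c=(c_1,\dots,c_{n-1})$ consists of links $(W_i,f_i,h_i)$ of type $(c_{i-1},c_i)$, for $1\le i\le n$, and of isomorphisms
$$
\theta_i:\ W_i/\bbZ f_i\ \longrightarrow\ V_i:=W_{i+1}/\bbZ h_{i+1},\qquad 1\le i\le n-1.
$$
By Lemma \ref{links}, the surjections of $W_i$ and of $W_{i+1}$ onto $V_i$ determine two points
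\begin{equation}\label{points}
\bfp_i=(c_{i-1},y_i,\chi_i),\qquad \bfq_i=(c_{i+1},z_i,\eta_i)
\end{equation}
of $\calP(V_i)$.

\begin{Lem}\label{chains}
The double cosets in \eqref{def-S} are in bijection with the isomorphism classes of chains for $c$. In every chain, each $V_i$ is generated by $n$ elements. If $\gamma=u\,t(c)\,u'$, then the corresponding chain satisfies
\begin{equation}\label{phases}
u'_{i,i+1}+\bbZ=\chi_i(z_i),\qquad u_{n-i,n-i+1}+\bbZ=-\eta_i(y_i).
\end{equation}
\end{Lem}
\begin{proof}
By a double flag we mean an abelian group $L$ with filtrations
$$
0=F_0\subset\dots\subset F_n=L,\qquad L=H_0\supset\dots\supset H_n=0,
$$
having infinite cyclic quotients, together with generators $f_i$ of $F_i/F_{i-1}$ and $h_i$ of $H_{i-1}/H_i$. A matrix $\gamma\in\GL_n(\bbZ)$ gives a double flag on $\bbZ^n$ with $f_i=\gamma\bfe_i$ and $h_i=\bfe_{n+1-i}$. Changing the lifts of the $f_i$, or of the $h_i$, multiplies the transition matrix by $U(\bbZ)$ on the right, or on the left. So $U(\bbZ)\backslash\GL_n(\bbZ)/U(\bbZ)$ is the set of isomorphism classes of double flags.

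We have $F_i\cap H_i=0$ if and only if the lower left $i\times i$ minor of $\gamma$ is not zero. This holds for all $i$ exactly when $\gamma=utu'$ with $u,u'\in U(\bbQ)$ and $t\bfe_i=t_i\bfe_{n+1-i}$ for some $t_i\in\bbQ^\times$. In that case put $g_i=u\bfe_{n+1-i}$, and let $\ell_1,\dots,\ell_n$ be the basis dual to $g_1,\dots,g_n$. Then $F_i\otimes\bbQ$ is spanned by $g_1,\dots,g_i$, and $H_i\otimes\bbQ$ by $g_{i+1},\dots,g_n$. Thus $W_i=L/(F_{i-1}+H_i)$ has rank one, and $\ell_i$ factors through it. Expanding $f_j=utu'\bfe_j$ and $h_j=u(u^{-1}\bfe_{n+1-j})$, we find
\begin{equation}\label{coordinates}
\begin{aligned}
\ell_i(f_i)&=t_i, &\qquad \ell_i(f_{i+1})&=t_i\,u'_{i,i+1},\\
\ell_i(h_i)&=1, & \ell_{i+1}(h_i)&=-u_{n-i,n-i+1}.
\end{aligned}
\end{equation}
In particular $f_i=t_ih_i$ in $W_i\otimes\bbQ$. Both $W_i/\bbZ f_i$ and $W_{i+1}/\bbZ h_{i+1}$ equal $V_i=L/(F_i+H_i)$, and $W_1=\bbZ h_1$. By \eqref{ratio}, we have $t=t(c)$ if and only if the $W_i$ are links forming a chain for $c$. The characters $\chi_i$ and $\eta_i$ are induced by $\ell_i/t_i$ and $\ell_{i+1}$, while $y_i$ and $z_i$ are the classes of $h_i$ and $f_{i+1}$. So \eqref{coordinates} gives \eqref{phases}.

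It remains to invert this construction. Given a chain, let $L'$ be the group of all $(w_1,\dots,w_n)\in\prod_iW_i$ such that, for each $i<n$, the elements $w_i$ and $w_{i+1}$ have the same image in $V_i$. Let $F'_i$ be the subgroup where $w_j=0$ for $j>i$, and let $H'_i$ be the subgroup where $w_j=0$ for $j\le i$. Clearly $F'_i\cap H'_i=0$. All the maps to the $V_j$ are surjective, so a compatible string of coordinates can always be continued to the left and to the right. It follows that the $i$-th projection gives isomorphisms
$$
F'_i/F'_{i-1}\simeq\bbZ f_i,\qquad H'_{i-1}/H'_i\simeq\bbZ h_i,\qquad L'/(F'_{i-1}+H'_i)\simeq W_i.
$$
At the two ends we have used $W_n=\bbZ f_n$ and $W_1=\bbZ h_1$. So $L'$ is a double flag whose chain is the given one. If the chain came from a double flag $L$, the natural map $L\to L'$ respects both filtrations and the generators of their quotients. Hence it is an isomorphism. Finally, $V_i$ is a quotient of $L\simeq\bbZ^n$.
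\end{proof}

\medskip

Let $\calL$ be the set of isomorphism classes of links. It has finitely many elements of each type. For a finitely supported function $\xi$ on $\calL$ put
$$
\|\xi\|^2=\sum_{W\in\calL}\frac{|\xi(W)|^2}{|\Aut W|},
$$
where $\Aut W$ is the automorphism group of the link.

\begin{Lem}\label{norms}
For either choice of sign, the points $\bfp\in\calP(V)$ for which $W^\pm(V,\bfp)$ lies in a given isomorphism class form at most one orbit of $\Aut V$, and
$$
\|\xi\|^2=\sum_{V}\frac1{|\Aut V|}\sum_{\bfp\in\calP(V)}\big|\xi\big(W^{\pm}(V,\bfp)\big)\big|^2 .
$$
Here $V$ runs over the isomorphism classes of finite abelian groups.
\end{Lem}
\begin{proof}
Fix a link $W$, and let $V\simeq W/\bbZ f$. The group $\Aut V$ acts simply transitively on the isomorphisms $W/\bbZ f\to V$. By Lemma \ref{links}, $\Aut W$ acts freely on them, and its orbits correspond to the points $\bfp$ with $W^-(V,\bfp)\simeq W$. These points therefore form one orbit of $\Aut V$, of size $|\Aut V|/|\Aut W|$. The other sign is symmetric.
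\end{proof}

For $\bfp=(a,y,\chi)$ and $\bfq=(b,z,\eta)$ in $\calP(V)$, and $1\le i\le n-1$, set
\begin{equation}\label{kernel}
\kappa_i(\bfp,\bfq)=\frac1{|V|}\,e\big(m'_i\,\chi(z)-m_i\,\eta(y)\big)
\end{equation}
if $V$ is generated by $n$ elements, and $\kappa_i=0$ otherwise. This kernel is unchanged when an automorphism of $V$ is applied to both $\bfp$ and $\bfq$. Hence
\begin{equation}\label{transfer}
(T_i\xi)\big(W^+(V,\bfq)\big)=\sum_{\bfp\in\calP(V)}\kappa_i(\bfp,\bfq)\,\xi\big(W^-(V,\bfp)\big)
\end{equation}
defines a function $T_i\xi$ on $\calL$. We regard each $\alpha_i$ as a function on $\calL$ by evaluating it at the type of a link.

\begin{Prop}\label{product}
Suppose that every $\alpha_i$ has finite support, that $\alpha_1$ is supported on pairs $(1,c)$, and that $\alpha_n$ is supported on pairs $(c,1)$. Put $\xi_1=\alpha_1$ and $\xi_{i+1}=\alpha_{i+1}\cdot T_i\xi_i$. Then
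$$
\sum_c\alpha(c)\,\frac{S(m,m';c)}{c_1\cdots c_{n-1}}=\sum_{W\in\calL}\xi_n(W).
$$
\end{Prop}
\begin{proof}
Fix a link $W_k$, and consider all ways of attaching links $W_1,\dots,W_{k-1}$ to it by isomorphisms $\theta_1,\dots,\theta_{k-1}$, as in a chain. We take them up to isomorphisms which are the identity on $W_k$. We claim that $\xi_k(W_k)$ is the sum, over these classes, of
$$
\prod_{i\le k}\alpha_i(W_i)\ \prod_{i<k}\kappa_i(\bfp_i,\bfq_i).
$$
This is clear for $k=1$. For $k>1$, group the classes according to the class of the pair $(W_{k-1},\theta_{k-1})$. By Lemma \ref{links}, such pairs are classified by the points $\bfp_{k-1}\in\calP(V_{k-1})$ and have no non-trivial automorphisms. So the classes lying over a given pair are exactly the classes of attachments to the fixed link $W_{k-1}$. The claim follows by induction from \eqref{transfer}.

A link of type $(c,1)$ has no non-trivial automorphisms. Thus $\sum_W\xi_n(W)$ is the sum of $\alpha(c)\prod_i\kappa_i(\bfp_i,\bfq_i)$ over all $c$ and all isomorphism classes of chains for $c$. Now apply Lemma \ref{chains}.
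\end{proof}

\medskip

Fix real numbers $X_1,\dots,X_{n-1}\ge1$ and sets of integers $A_i\subset[X_i,2X_i)$. Put $X_0=X_n=1$ and $A_0=A_n=\{1\}$, and write
\begin{equation}\label{sigma}
\Sigma=\sum_{c_i\in A_i}\alpha(c)\,\frac{S(m,m';c)}{c_1\cdots c_{n-1}}.
\end{equation}
Let $N_i$ be the norm of $T_i$ as a map from functions on the links with type in $A_{i-1}\times A_i$ to functions on the links with type in $A_i\times A_{i+1}$.

\begin{Lem}\label{cauchy}
We have $|\Sigma|\le(|A_1||A_{n-1}|)^{1/2}N_1\cdots N_{n-1}$.
\end{Lem}
\begin{proof}
Replace $\alpha_i$ by zero outside $A_{i-1}\times A_i$, and use Proposition \ref{product}. Then $\|\xi_1\|\le|A_1|^{1/2}$ and $\|\xi_{i+1}\|\le N_i\|\xi_i\|$. The function $\xi_n$ is supported on at most $|A_{n-1}|$ links, each with trivial automorphism group. Cauchy's inequality finishes the proof.
\end{proof}

\begin{Lem}\label{two-bounds}
Let $\mu_i=1$ if every element of $A_i$ is prime to $m_im'_i$, and let $\mu_i=|m_im'_i|^{n/2}$ otherwise. Then
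\begin{itemize}
\item[(i)] $N_i\le\mu_i\,\lceil 2X_{i-1}/X_i\rceil^{1/2}\,\lceil 2X_{i+1}/X_i\rceil^{1/2}$;
\smallskip
\item[(ii)] $N_i\ll_{n,M,\varepsilon}X_i^{\varepsilon}\,(X_{i-1}X_{i+1}/X_i)^{1/2}$.
\end{itemize}
\end{Lem}
\begin{proof}
Apply Lemma \ref{norms} with the sign $-$ to $\xi$, and with the sign $+$ to $T_i\xi$. The factor $1/|\Aut V|$ is the same on both sides. So it suffices to bound the operator with kernel \eqref{kernel} on $\Aut V$-invariant functions, separately for each $V$ with $|V|\in A_i$. This is done in Lemmas \ref{plancherel} and \ref{weil}.
\end{proof}

Taking all $X_i=X$ in Lemma \ref{two-bounds} (i), we get $N_i\le\sqrt2\,\mu_i$ for $i=1,n-1$, and $N_i\le2\mu_i$ for the other $n-3$ indices. Since $|A_i|\le X$, Lemma \ref{cauchy} gives Theorem \ref{main} (ii).

For boxes of arbitrary shape we use both bounds. Set
$$
R_i=\frac{\min(X_{i-1},X_i)\,\min(X_i,X_{i+1})}{X_i}.
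$$

\begin{Lem}\label{box}
We have
$$
\Sigma\ \ll_{n,M,\varepsilon}\ (X_1\cdots X_{n-1})^{1/2+\varepsilon}\ \prod_{i=2}^{n-2}\max(1,R_i)^{-1/2}.
$$
\end{Lem}
\begin{proof}
For $Y>0$,
\begin{equation}\label{ceiling}
\lceil 2Y/X_i\rceil\le3\max(1,Y/X_i)=3Y/\min(Y,X_i).
\end{equation}
So part (i) of Lemma \ref{two-bounds} gives $N_i^2\ll X_{i-1}X_{i+1}/(X_iR_i)$. Together with part (ii), this yields
$$
N_i^2\ll X_i^{2\varepsilon}\,\frac{X_{i-1}X_{i+1}}{X_i\max(1,R_i)}.
$$
Insert this in Lemma \ref{cauchy}, and use $|A_i|\le2X_i$ and the identity
$$
X_1X_{n-1}\prod_{i=1}^{n-1}\frac{X_{i-1}X_{i+1}}{X_i}=X_1\cdots X_{n-1}.
$$
\end{proof}

We can now deduce Theorem \ref{main} (i). Split the sum into $O_n((\log X)^{n-1})$ sums \eqref{sigma}, with $X_i\le X$ powers of $2$. Among the indices $1,\dots,n-1$ choose $k=\lfloor(n-1)/3\rfloor$ disjoint triples $\{i-1,i,i+1\}$. For each of them,
$$
\frac{X_{i-1}X_iX_{i+1}}{R_i}=\max(X_{i-1},X_i)\,\max(X_i,X_{i+1})\le X^2.
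$$
Each of the other $n-1-3k$ indices has $X_i\le X$. Hence Lemma \ref{box} bounds every piece by $X^{(n-1-k)/2+\varepsilon}$. As $n-1-k=\lfloor 2n/3\rfloor$, part (i) follows.

\section{Finite abelian groups, Fourier transforms, and classical Kloosterman sums}\label{sec-finite}

\subsection{The case of a cyclic group} \

\smallskip

We first evaluate \eqref{transfer} when consecutive moduli are coprime. The result is needed in Section \ref{sec-examples}.

\begin{Lem}\label{coprime}
If $\gcd(c_{i-1},c_i)=1$ for all $i$, then
$$
S(m,m';c)=\prod_{i=1}^{n-1}K(m'_ic_{i-1},\,-m_ic_{i+1};\,c_i).
$$
\end{Lem}
\begin{proof}
Let $|V|=c$ and $(a,y,\chi)\in\calP(V)$, with $a$ prime to $c$. Then $\chi(y)$ has order $c$. So $V$ is cyclic, $y$ generates it, and $\chi$ is determined by $y$. In particular there is just one link of type $(a,c)$.

Let $b$ also be prime to $c$, and identify $V$ with $\bbZ/c\bbZ$. The link of type $(c,b)$ is given by $z=1$ and $\eta(v)=bv/c$. The points $(a,y,\chi)$ are given by $y\in(\bbZ/c\bbZ)^\times$ and $\chi(v)=a\bar yv/c$. If $\xi$ is the characteristic function of the link of type $(a,c)$, the value of $T_i\xi$ at the link of type $(c,b)$ is therefore
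$$
\frac1c\sum_{y\in(\bbZ/c\bbZ)^\times}e\Big(\frac{m'_ia\bar y-m_iby}{c}\Big)=\frac{K(m'_ia,-m_ib;c)}{c}.
$$
Now apply Proposition \ref{product} with $\alpha_i$ the characteristic function of $(c_{i-1},c_i)$.
\end{proof}

Common factors bring in links with torsion. For instance, let $n=3$ and $c=(p,p)$, with $p\nmid M$ a prime. There are three links of type $(p,p)$: in the point $(p,z,\eta)$ we may have only $z$ non-zero, only $\eta$ non-zero, or $z=\eta=0$. They contribute $1$, $1$ and $p-1$. This recovers the value $S(m,m';(p,p))=p+1$ of \cite{BFG}.

\subsection{The case of a general finite abelian group} \

\smallskip

Let $V$ be an abelian group of order $c$ generated by $n$ elements. For $Y\ge1$, let $\calP_Y$ be the set of $(a,y,\chi)\in\calP(V)$ with $a<2Y$. Fix $i$ and $Y,Z\ge1$, and let
$$
T:\ \ell^2(\calP_Y)\longrightarrow\ell^2(\calP_Z)
$$
be the operator with kernel $\kappa_i$. Both spaces carry counting measure. We write $V[k]$ for the kernel of multiplication by $k$. For $k\ne0$ it has at most $|k|^n$ elements, and it is trivial if $k$ is prime to $c$.

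\begin{Lem}\label{plancherel}
We have $\|T\|^2\le|V[m_i]|\,|V[m'_i]|\,\lceil 2Y/c\rceil\,\lceil 2Z/c\rceil$.
\end{Lem}
\begin{proof}
Summation over the fibres of a map of finite sets, and pull-back along it, both have norm at most $\sqrt k$ if no fibre has more than $k$ points. The operator $T$ is a composite of three operators.

The first is summation over the fibres of the map
$$
\calP_Y\to V\times\widehat V,\qquad (a,y,\chi)\mapsto(m_iy,\,m'_i\chi).
$$
The pair $(y,\chi)$ determines $a$ modulo $c$. So these fibres have at most $|V[m_i]|\,|V[m'_i]|\,\lceil 2Y/c\rceil$ points.

The second is the operator on $\ell^2(V\times\widehat V)$ with kernel $c^{-1}e(\chi(z)-\eta(y))$. It is unitary by the Plancherel theorem.

The third is pull-back along $(b,z,\eta)\mapsto(z,\eta)$, whose fibres in $\calP_Z$ have at most $\lceil 2Z/c\rceil$ points.
\end{proof}

\begin{Lem}\label{weil}
The restriction of $T$ to the $\Aut V$-invariant functions has norm $\ll_{n,M,\varepsilon}c^{\varepsilon}(YZ/c)^{1/2}$.
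\end{Lem}
\begin{proof}
Write $V=\bigoplus_{j=1}^n\bbZ/d_j\bbZ$, and identify $\widehat V$ with $V$ by $\chi(y)=\sum_j\chi_jy_j/d_j$. In this proof the subscript $j$ denotes a coordinate. On invariant functions we may replace $\kappa_i(\bfp,\bfq)$ by the average of $\kappa_i(\sigma\bfp,\bfq)$ over $\sigma\in\prod_j(\bbZ/d_j\bbZ)^\times$. That average is
$$
\tilde\kappa(\bfp,\bfq)=\frac1c\prod_{j=1}^n\frac{K(m'_i\chi_jz_j,\,-m_i\eta_jy_j;\,d_j)}{\varphi(d_j)}.
$$
The Weil bound (\cite{IK}, Corollary 11.12) states that
$$
|K(a,b;d)|\le\tau(d)\gcd(a,b,d)^{1/2}d^{1/2}.
$$
Put $g(v)=\prod_j\gcd(v_j,d_j)$. Since
$$
\gcd(m'_i\chi_jz_j,d_j)\le|m'_i|\gcd(\chi_j,d_j)\gcd(z_j,d_j),
$$
we obtain
\begin{equation}\label{pointwise}
|\tilde\kappa(\bfp,\bfq)|^2\ll_{n,M,\varepsilon}c^{-3+\varepsilon}\,g(\chi)\,g(z).
\end{equation}
Moreover $\sum_{v\in V}g(v)\le c\prod_j\tau(d_j)\ll_{n,\varepsilon}c^{1+\varepsilon}$.

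Fix $\chi$, and let $k$ be its order. The equation $\chi(y)=a/c+\bbZ$ has $c/k$ solutions $y$ if $c/k$ divides $a$, and none otherwise. There are at most $2Yk/c$ positive multiples of $c/k$ below $2Y$. So at most $2Y$ points of $\calP_Y$ have the given $\chi$. By duality, at most $2Z$ points $(b,z,\eta)$ of $\calP_Z$ have a given $z$. Summing \eqref{pointwise}, we get
$$
\sum_{\bfp\in\calP_Y}\sum_{\bfq\in\calP_Z}|\tilde\kappa(\bfp,\bfq)|^2\ll c^{-3+\varepsilon}\cdot Yc^{1+\varepsilon}\cdot Zc^{1+\varepsilon}=YZc^{-1+3\varepsilon}.
$$
The Hilbert--Schmidt norm dominates the operator norm, and the lemma follows.
\end{proof}

\section{Examples of extremal weights satisfying Assumptions \ref{assumptions}}\label{sec-examples}

The weights constructed here prove Theorem \ref{main} (iii). We quote two results.

\begin{itemize}
\item[$\bullet$] Katz's vertical Sato--Tate law \cite{Katz}, with the error term of Niederreiter \cite{Nie}. For a prime $p$ and an interval $J\subset[-2,2]$, the number of $a\in(\bbZ/p\bbZ)^\times$ with $K(a,1;p)/\sqrt p\in J$ is
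$$
\frac{p-1}{2\pi}\int_J\sqrt{4-x^2}\,dx+O(p^{3/4}).
$$
\item[$\bullet$] Bonami's inequality \cite{Bon}. If $Q$ is a real multilinear polynomial of degree $d$ in independent uniform random signs, then $\bbE Q^4\le9^d(\bbE Q^2)^2$. By H\"older's inequality, it follows that $\bbE|Q|\ge3^{-d}(\bbE Q^2)^{1/2}$.
\end{itemize}

Let $X$ be large in terms of $n$ and $M$, and put $\delta=(\log X)^{-2}$. For a prime $p\in[X,2X)$ the first result gives
\begin{equation}\label{small}
\#\big\{a\in(\bbZ/p\bbZ)^\times\ :\ |K(a,1;p)|<\delta\sqrt p\,\big\}\ \ll\ X(\log X)^{-2}.
\end{equation}

\smallskip

\noindent\emph{Moduli between $X$ and $2X$.}
Choose two disjoint sets $P_1$, $P_2$ of primes in $[X,2X)$, both of cardinality $\nu\asymp X/\log X$. Put $P_{i+2}=P_i$, and consider the vectors $c\in P_1\times\dots\times P_{n-1}$. By Lemma \ref{coprime},
$$
S(m,m';c)=\prod_{i=1}^{n-1}K(-m_im'_ic_{i-1}c_{i+1},\,1;\,c_i),
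$$
which is a real number. Call $c$ \emph{good} if, for each $i$, the $i$-th factor has absolute value at least $\delta\sqrt{c_i}$.

As $n\ge3$, each index $i$ has a neighbour $j=i\pm1$ in $\{1,\dots,n-1\}$. Fix all the moduli except $c_j$. The elements of $P_j$ are distinct and non-zero modulo $c_i$. By \eqref{small}, the $i$-th condition fails for a proportion $O(1/\log X)$ of them. Hence all but a proportion $O_n(1/\log X)$ of the vectors $c$ are good. In particular,
\begin{equation}\label{absolute}
\sum_{X\le c_1,\dots,c_{n-1}<2X}\frac{|S(m,m';c)|}{c_1\cdots c_{n-1}}\ \gg_n\ X^{(n-1)/2}(\log X)^{-3n},
\end{equation}
which is the barrier mentioned in the Introduction.

For $2\le i\le n-2$ and $(p,q)\in P_{i-1}\times P_i$, let the $\alpha_i(p,q)$ be independent uniform random signs. For $(p,q)\in P_{n-2}\times P_{n-1}$, set
$$
Q(p,q)=\sum_{\substack{c\in P_1\times\dots\times P_{n-1}\\ c_{n-2}=p,\ c_{n-1}=q}}\ \frac{S(m,m';c)}{c_1\cdots c_{n-1}}\ \prod_{i=2}^{n-2}\alpha_i(c_{i-1},c_i).
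$$
This is a multilinear polynomial of degree $n-3$, in which distinct vectors $c$ give distinct monomials. For at least half of the pairs $(p,q)$, at least half of the $\nu^{n-3}$ vectors in the sum are good. For those pairs,
$$
\bbE\,Q(p,q)^2\ge\tfrac12\,\nu^{n-3}\Big(\frac{\delta^2}{2X}\Big)^{n-1}.
$$
By Bonami's inequality, some choice of the signs satisfies
$$
\sum_{p,q}|Q(p,q)|\ \gg_n\ \nu^{2+(n-3)/2}\,\delta^{n-1}X^{-(n-1)/2}\ \gg_n\ X(\log X)^{-3n}.
$$
Fix that choice. Let $\alpha_{n-1}(p,q)$ be the sign of $Q(p,q)$, extend $\alpha_2,\dots,\alpha_{n-1}$ by zero, and put $\alpha_1=\alpha_n=1$. The sum in Theorem \ref{main} (ii) is then $\sum_{p,q}|Q(p,q)|$, as required.

\medskip

\noindent\emph{Moduli up to $X$.}
We first note that, for fixed $ab\ne0$ and large $X$,
\begin{equation}\label{single}
\sum_{c\le X}\frac{|K(a,b;c)|}{c}\ \gg\ X^{1/2}(\log X)^{-6}.
\end{equation}
Following Michel \cite{Mic}, we keep only the moduli $c=pq$ with $p\in P_1$ and $q\in P_2$, where these sets are formed with $\lfloor\sqrt X/2\rfloor$ in place of $X$. Then
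$$
K(a,b;pq)=K(ab\bar q^{\,2},1;p)\,K(ab\bar p^{\,2},1;q).
$$
Squaring is at most two-to-one modulo a prime. So \eqref{small} shows that $|K(a,b;pq)|\gg\sqrt{pq}\,(\log X)^{-4}$ for at least half of the pairs. This gives \eqref{single}.

Now write $n=3k+r$ with $0\le r\le2$, and let the weight vanish unless $c_j=1$ for all $j$ divisible by $3$. The remaining indices form $k$ pairs $\{3j+1,3j+2\}$, together with the single index $n-1$ if $r=2$. On each pair, use the weight constructed above for $n=3$, with the frequencies of that pair and with $\lfloor X/2\rfloor$ in place of $X$. On the single index, use the sign of $K(m'_{n-1},-m_{n-1};c_{n-1})$. The resulting weight satisfies Assumptions \ref{assumptions}, and consecutive moduli are coprime on its support. By Lemma \ref{coprime}, the sum in Theorem \ref{main} (i) is the product of the sums over the blocks. Each pair contributes $\gg X(\log X)^{-9}$, and the single index contributes \eqref{single}. Since $\frac12\lfloor2n/3\rfloor$ equals $k$ for $r=0,1$ and $k+\frac12$ for $r=2$, the product is $\gg_n X^{\frac12\lfloor2n/3\rfloor}(\log X)^{-3n}$. All parts of Theorem \ref{main} are now proved.

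\section{Further results for unequal ranges and thin sets of moduli}\label{sec-further}

We return to the sum $\Sigma$ of \eqref{sigma}, under Assumptions \ref{assumptions}. If the sizes of the moduli have a single peak, only the height of that peak matters.

\begin{Thm}\label{unimodal}
Suppose that $X_1\le\dots\le X_k\ge\dots\ge X_{n-1}$ for some $k$. Then
$$
|\Sigma|\ \le\ 3^{n-1}M^{n/2}\Big(\frac{|A_1|\,|A_{n-1}|}{X_1X_{n-1}}\Big)^{1/2}X_k .
$$
If, for each $i$, the elements of $A_i$ are prime to $m_im'_i$, the factor $M^{n/2}$ may be omitted, so that the bound is uniform in the frequencies.
\end{Thm}
\begin{proof}
By Lemma \ref{two-bounds} (i) and \eqref{ceiling},
$$
\prod_{i=1}^{n-1}\frac{N_i}{3\mu_i}\ \le\ \prod_{i=1}^{n-2}\Big(\frac{\max(X_i,X_{i+1})}{\min(X_i,X_{i+1})}\Big)^{1/2}=\frac{X_k}{(X_1X_{n-1})^{1/2}}.
$$
The product of the $\mu_i$ is at most $M^{n/2}$, and it is $1$ under the coprimality condition. Lemma \ref{cauchy} gives the result.
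\end{proof}

\begin{Cor}\label{thin-weighted}
Let $n\ge4$, and let $A_1,\dots,A_{n-1}$ be sets of integers in $[X,2X)$, each with at least $X^\theta$ elements. Under Assumptions \ref{assumptions},
$$
\frac1{|A_1|\cdots|A_{n-1}|}\sum_{c_i\in A_i}\alpha(c)\,\frac{S(m,m';c)}{\sqrt{c_1\cdots c_{n-1}}}\ \ll_{n,M}\ X^{(n-1)/2-(n-2)\theta}.
$$
\end{Cor}
\begin{proof}
Apply Theorem \ref{unimodal} with all $X_i=X$ and with the weight $\alpha(c)\prod_{i=1}^{n-1}(c_i/2X)^{1/2}$, which again satisfies Assumptions \ref{assumptions}. This bounds the sum over $c$ by $O_{n,M}\big(X^{(n-1)/2}(|A_1||A_{n-1}|)^{1/2}\big)$. It remains to divide by $|A_1|\cdots|A_{n-1}|$.
\end{proof}

\end{document}
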